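\documentclass[12pt,reqno]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amssymb}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\CC}{\mathbb C}
\newcommand{\RR}{\mathbb R}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\TT}{\mathbb T}
\newcommand{\cE}{\mathcal E}
\newcommand{\eb}{\mathbf e}
\newcommand{\ao}{\alpha^\circ}
\newcommand{\cc}[1]{\overline{#1}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\DeclareMathOperator{\Hess}{Hess}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\In}{In}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\Ran}{Ran}
\DeclareMathOperator{\Null}{Null}
\DeclareMathOperator{\Coker}{Coker}
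\DeclareMathOperator{\col}{col}

\title[Necessity of the local test for global extrema]{On the necessity of the local test for global extrema in the dispersion relation of a periodic graph}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study $\ZZ^d$-periodic graphs with one crossing edge per generator. Berkolaiko, Canzani, Cox and Marzuola proved that a critical point of a band function is a global extremum if a Hermitian matrix $W$, computed at that point, is semidefinite, and they conjectured the converse. We find the exact dimensions in which the converse holds. With time-reversal symmetry, it holds at the edges of the spectrum for $d\le4$, at strict extrema for $d\le3$, and at arbitrary extrema for $d\le2$. Without this symmetry it fails for every $d\ge2$, and at a spectral edge in dimension two it fails precisely when the Chern number is non-zero. In all dimensions, the test is necessary and sufficient for extremality over matrix-valued quasimomenta. For real operators we also show that strict local extrema are global if $d\le2$, or if $d=3$ and the eigenvalue is simple. Exact counterexamples show that the dimension bounds for the converse are sharp.
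\end{abstract}

\maketitle

\section{Introduction}

The spectrum of a periodic tight-binding model is determined by a family of finite matrices. Let $H$ be a periodic self-adjoint operator on a $\ZZ^d$-periodic graph $\Gamma$ with $N$ vertices per period, whose non-zero off-diagonal entries correspond to the edges of $\Gamma$. Floquet--Bloch theory \cite{Kuc} associates to $H$ a family of Hermitian $N\times N$ matrices $T(\alpha)$, where $\alpha\in\TT^d=\RR^d/(2\pi\ZZ)^d$. The spectrum $\sigma(H)$ is the union of the ranges of their eigenvalues $\lambda_1(\alpha)\le\dots\le\lambda_N(\alpha)$. One therefore needs the global extrema of these band functions, which may lie away from the points of symmetry \cite{HKSW}. Berkolaiko, Canzani, Cox and Marzuola \cite{BCCM} discovered that on the following graphs a global extremum can be certified by a computation at a single point.

\begin{definition}\label{def:crossing}
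A connected $\ZZ^d$-periodic graph has \emph{one crossing edge per generator} if exactly $2d$ edges leave some fundamental domain $F$.
\end{definition}

We make this assumption throughout. With suitable generators of $\ZZ^d$ it gives
\begin{equation}\label{eq:T}
T(\alpha)=T_0+\sum_{j=1}^d\big(z_j\,a_jb_j^*+\cc{z_j}\,b_ja_j^*\big),\qquad z_j=e^{i\alpha_j}.
\end{equation}
Here $a_j=h_j\eb_{u_j}$ and $b_j=\eb_{v_j}$, where $u_j,v_j\in F$ are the ends of the $j$-th crossing edge, $h_j\ne0$ is its weight, and $\{\eb_u\}$ is the standard basis.

Call $\ao$ an \emph{admissible} critical point of $\lambda_n$ if the eigenvalue $\lambda_n(\ao)$ is simple, $\nabla\lambda_n(\ao)=0$, and the normalized eigenvector $f$ satisfies $(a_j^*f,b_j^*f)\ne(0,0)$ for all $j$. The last condition says that $f$ does not vanish at both ends of a crossing edge. At such a point put
\[
A=T(\ao)-\lambda_n(\ao),\qquad B=D\big(T(\alpha)f\big)\big|_{\ao},\qquad
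\Omega=\tfrac12\Hess\langle f,T(\alpha)f\rangle\big|_{\ao},
\]
and, with $A^+$ denoting the Moore--Penrose pseudoinverse,
\begin{equation}\label{eq:W}
W=\Omega-B^*A^+B.
\end{equation}
The Hessian of $\lambda_n$ at $\ao$ is $2\Re W$. The main theorem of \cite{BCCM} states that $W\ge0$ makes $\ao$ a global minimum, and $W\le0$ a global maximum. Its authors conjectured that these conditions are also necessary.

We settle this conjecture. Our statements concern minima; those for maxima follow on replacing $H$ by $-H$. A global minimum of $\lambda_n$ is said to be at an \emph{edge of the spectrum} if $n=1$ or $\max\lambda_{n-1}<\min\lambda_n$. A minimum is \emph{strict} if $\lambda_n(\alpha)>\lambda_n(\ao)$ for all $\alpha\ne\ao$ near $\ao$.

\begin{theorem}\label{thm:table}
Consider the assertion that $W\ge0$ whenever $\lambda_n$ attains its global minimum at an admissible critical point. For each class of operators and minima in the table, the assertion holds throughout the class if and only if $d$ lies in the indicated range.
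\begin{center}
\renewcommand{\arraystretch}{1.2}
\begin{tabular}{l|cc}
 & arbitrary $H$ & real $H$\\ \hline
all minima & $d=1$ & $d\le2$\\
strict minima & $d=1$ & $d\le3$\\
minima at an edge of the spectrum & $d=1$ & $d\le4$\\
minima of $\lambda_1$ & $d\le2$ & $d\le4$
\end{tabular}
\end{center}
\end{theorem}

The positive assertions of the first row are already implicit in \cite{BCCM}. The failure at spectral edges in dimension two has a topological cause. The eigenvectors of the bands below a spectral gap span a vector bundle $\cE$ over $\TT^d$, the \emph{Bloch bundle} of the gap. For $d=2$ we identify its Chern class $c_1(\cE)$ with an integer.

\begin{theorem}\label{thm:chern}
Let $d=2$, and let $\lambda_n$ have an admissible global minimum at an edge of the spectrum. If $\cE$ is the Bloch bundle of the first $n-1$ bands, then $W$ has exactly $|c_1(\cE)|$ negative eigenvalues. In particular, $W\ge0$ if and only if $c_1(\cE)=0$.
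\end{theorem}

There is a corrected form of the conjecture that is true in every dimension. For a tuple $U=(U_1,\dots,U_d)$ of unitary $k\times k$ matrices, not necessarily commuting, let
\begin{equation}\label{eq:TU}
T(U)=T_0\otimes I_k+\sum_{j=1}^d\big(a_jb_j^*\otimes U_j+b_ja_j^*\otimes U_j^*\big).
\end{equation}
The $n$-th band now corresponds to the eigenvalues numbered $k(n-1)+1,\dots,kn$.

\begin{theorem}\label{thm:twist}
At an admissible critical point $\ao$ of $\lambda_n$, the following are equivalent.
\begin{enumerate}
\item $W\ge0$.
\item $\lambda_{k(n-1)+1}\big(T(U)\big)\ge\lambda_n(\ao)$ for all $k\ge1$ and all $U\in\mathrm U(k)^d$.
\item The same inequality holds for $k=2$ and all $U$ near $(e^{i\ao_1}I_2,\dots,e^{i\ao_d}I_2)$.
\end{enumerate}
\end{theorem}

The test of \cite{BCCM} is the case $k=1$ of the implication (1)$\Rightarrow$(2). In view of Theorem~\ref{thm:twist}, necessity at spectral edges follows from the next result, which makes no assumption on multiplicities or eigenvectors.

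\begin{theorem}\label{thm:gap}
Let $E\in\RR\setminus\sigma(H)$. Suppose that $H$ is real and $d\le4$, or that $d=2$ and the Bloch bundle of the bands below $E$ has $c_1=0$. Then $E\notin\sigma\big(T(U)\big)$ for all $k\ge1$ and all $U\in\mathrm U(k)^d$.
\end{theorem}

For example, let $F$ be a spanning tree of a finite connected graph with real weights and first Betti number at most four, and let the $U_j$ be permutation matrices. Then the theorem says that the spectrum of every finite cover is contained in the spectrum of the maximal abelian cover.

Our last result concerns local extrema. For real $H$, it was shown in \cite{BCCM} that an admissible local extremum is global if it is a \emph{corner point}, meaning a point of $\{0,\pi\}^d$, if $d\le2$, or if $d=3$ and the Hessian is non-degenerate.

\begin{theorem}\label{thm:local}
Let $H$ be real and let $\ao$ be a strict local minimum of $\lambda_n$. Then it is a global minimum in each of the following cases:
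\begin{enumerate}
\item $d\le2$, whatever the multiplicity of $\lambda_n(\ao)$;
\item $d=3$ and $\lambda_n(\ao)$ is simple.
\end{enumerate}
\end{theorem}

For $d=3$ neither strictness nor simplicity can be omitted, as we show in Sections~\ref{sec:ex3} and~\ref{sec:exmult}. A numerical example of a non-global local extremum with $d=4$ is given in \cite{BCCM}.

Several other works are close to ours. Comparison with an $\alpha$-independent operator adapted to the eigenvector goes back to the nodal-magnetic theorem \cite{Ber,CdV}. Berkolaiko and Kuchment \cite{BK} interpret matrices such as $W$ as Hessians with respect to a larger family of ``lateral'' perturbations, and Theorem~\ref{thm:twist}(3) is in the same spirit. Alon, Berkolaiko and Goresky \cite{ABG} classify the smooth critical points for generic maximal abelian covers. They find critical manifolds along which the band number changes, a phenomenon that also occurs in Section~\ref{sec:ex3}. Faust and Sottile \cite{FS} give families of graphs whose critical points are all corner points. Non-abelian Bloch states inside a gap of the abelian spectrum were observed in a hyperbolic lattice model in \cite{Tum}.

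For $n=1$, the test is a certificate for a semidefinite relaxation. The last row of the table is then a counterpart of known exactness results for the structured singular value \cite{Doy,PD} and of the rank bound in \cite{Pat}. Passing to matrix-valued parameters is also a familiar device in that subject \cite{BFKT}. For higher bands we replace convexity by a topological argument.

\subsection*{Ideas of the proofs and outline of the paper}
In Section~\ref{sec:basic} we show that all the matrices $T(\alpha)-\lambda_n(\ao)$ are restrictions of a single Hermitian form $S$, which is congruent to $A\oplus W$. Together with a second variation in non-commuting directions, this gives Theorem~\ref{thm:twist} in Section~\ref{sec:twist}. Section~\ref{sec:real} studies the null space of $S$ for real $H$ and proves Theorem~\ref{thm:local}.

In Section~\ref{sec:edges} we map the Bloch bundle and its complement into the negative and positive spectral subspaces of $S$. If $W$ is indefinite, the second map degenerates at one point when $d=2$, and generically at two points of equal sign when $d=4$ and $H$ is real. This gives $c_1(\cE)=\pm1$ in the first case. In the second it gives $c_2(\cE)=\pm2$, whereas the first map forces $c_2(\cE)=0$. A perturbation argument then removes all genericity assumptions. Section~\ref{sec:examples} contains the counterexamples and completes the proof of Theorem~\ref{thm:table}.

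\section{Basic definitions and local behavior of $\lambda_n(\alpha)$}\label{sec:basic}

We first fix the class of matrix families in which we work (Section~\ref{sec:families}), and then construct the form $S$ (Section~\ref{sec:S}).

\subsection{Rank-one families}\label{sec:families}
Inner products are linear in the second argument. For a Hermitian matrix $M$ we write $M[v]=\langle v,Mv\rangle$. Its inertia $\In(M)=(i_+(M),i_-(M),i_0(M))$ lists the numbers of positive, negative and zero eigenvalues.

\begin{definition}
A \emph{rank-one family} is a family \eqref{eq:T} with $T_0$ Hermitian and with arbitrary non-zero vectors $a_j,b_j\in\CC^N$. It is \emph{real} if $T_0$ and all $a_j,b_j$ are real.
\end{definition}

A real family satisfies $T(-\alpha)=\cc{T(\alpha)}$. We prove all positive results for rank-one families, reading $\sigma(H)$ as $\bigcup_\alpha\sigma(T(\alpha))$.

Let $\ao$ be an admissible critical point of $\lambda_n$, and put $z_j^\circ=e^{i\ao_j}$, $x_j=a_j^*f$ and $y_j=b_j^*f$. Interchanging $a_j$ and $b_j$ amounts to replacing $\alpha_j$ by $-\alpha_j$ and $U_j$ by $U_j^*$. This conjugates $W$ by a diagonal matrix of signs and affects none of our statements. After also shifting $T_0$, we may therefore assume that
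\begin{equation}\label{eq:normal}
\lambda_n(\ao)=0\qquad\text{and}\qquad y_j\ne0\quad\text{for all }j.
\end{equation}
The Hellmann--Feynman formula gives $\partial_j\lambda_n(\ao)=-2\Im(\cc{x_j}z_j^\circ y_j)$, so each $\cc{x_j}z_j^\circ y_j$ is real. Differentiating \eqref{eq:T}, we get
\begin{equation}\label{eq:BO}
\col_j(B)=i\big(z_j^\circ y_j\,a_j-\cc{z_j^\circ}x_j\,b_j\big),\qquad
\Omega=\diag\big(-\cc{x_j}z_j^\circ y_j\big).
\end{equation}
In particular $B^*f=0$, and so $\Ran B\subset\Ran A$. For real vectors $\eta$ we have $W[\eta]=(\Re W)[\eta]$, which is non-negative if $\ao$ is a local minimum.

\subsection{A single form containing every $T(\alpha)$}\label{sec:S}
Define real numbers $t_j=\Omega_{jj}/|y_j|^2$ and a Hermitian matrix $S$ on $\CC^N\oplus\CC^d$ by
\begin{equation}\label{eq:S}
S[(g,w)]=T_0[g]+\sum_{j=1}^d\Big(2\Re\big(\cc{a_j^*g}\,w_j\big)+t_j\big(|w_j|^2-|b_j^*g|^2\big)\Big).
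\end{equation}
If the family is real, then so is $S$. Define also the linear maps
\[
\iota(\alpha)g=\big(g,(z_jb_j^*g)_j\big),\qquad
L(g,\xi)=\Big(g,\big(z_j^\circ(b_j^*g+i\xi_jy_j)\big)_j\Big).
\]
By \eqref{eq:normal}, $L$ is invertible. Note that $L(g,0)=\iota(\ao)g$.

\begin{lemma}\label{lem:S}
We have $T(\alpha)=\iota(\alpha)^*S\,\iota(\alpha)$ for all $\alpha$, and
\begin{equation}\label{eq:SL}
S[L(g,\xi)]=A[g]+2\Re\langle g,B\xi\rangle+\Omega[\xi]=A[g+A^+B\xi]+W[\xi].
\end{equation}
Consequently
\begin{equation}\label{eq:inertia}
\In(S)=(N-n,\,n-1,\,1)+\In(W).
\end{equation}
The vector $\hat f=\iota(\ao)f$ lies in $\Null S$, and $L(g,\xi)\in\Null S$ implies $W\xi=0$.
\end{lemma}

\begin{proof}
On the range of $\iota(\alpha)$ the terms containing $t_j$ vanish, and the remaining terms add up to $T(\alpha)[g]$. Next, substitution in \eqref{eq:S} gives
\[
S[L(g,\xi)]=A[g]+\sum_j\Big(2\Re\big\langle g,\,i\xi_j(z_j^\circ y_ja_j+t_jy_jb_j)\big\rangle+t_j|y_j|^2|\xi_j|^2\Big).
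\]
Since $\Omega_{jj}$ is real, $t_jy_j=-\cc{z_j^\circ}x_j$, and the first equality in \eqref{eq:SL} follows from \eqref{eq:BO}. The second is obtained by completing the square, using $\Ran B\subset\Ran A$. Thus $S$ is congruent to $A\oplus W$, which gives the remaining claims.
\end{proof}

The middle expression in \eqref{eq:SL} is the form of the block matrix used for the index count in \cite{BCCM}. The additional fact that we exploit is that it restricts to every $T(\alpha)$.

\section{Matrix-valued quasimomenta: Proof of Theorem~\ref{thm:twist}}\label{sec:twist}

The global half of the theorem is a consequence of the following bound, which holds whatever the signature of $W$. We keep the normalization \eqref{eq:normal}.

\begin{lemma}\label{lem:bound}
For every $U\in\mathrm U(k)^d$,
\[
i_-\big(T(U)\big)\le k\big(n-1+i_-(W)\big),\qquad i_+\big(T(U)\big)\le k\big(N-n+i_+(W)\big).
\]
\end{lemma}

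\begin{proof}
For $g\in\CC^N\otimes\CC^k$ put $w_j=U_j(b_j^*\otimes I_k)g\in\CC^k$. Then $\|w_j\|=\|(b_j^*\otimes I_k)g\|$, so $(S\otimes I_k)[(g,w)]=T(U)[g]$. Hence $i_\pm(T(U))\le k\,i_\pm(S)$, and we apply \eqref{eq:inertia}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:twist}]
Lemma~\ref{lem:bound} shows that (1) implies (2), and (2) contains (3). Assume (3) and fix $\xi\in\CC^d$. For small real $s$ let
\[
U_j=z_j^\circ\exp(isX_j),\qquad X_j=\begin{bmatrix}0&\cc{\xi_j}\\ \xi_j&0\end{bmatrix}.
\]
Then
\[
T(U)=A\otimes I_2+s\sum_j\partial_jT(\ao)\otimes X_j+\frac{s^2}2\sum_j\partial_j^2T(\ao)\otimes X_j^2+O(s^3).
\]
The null space of $A\otimes I_2$ is $f\otimes\CC^2$, and the compression of the linear term to it vanishes because $\ao$ is critical. By second order perturbation theory \cite[Section~II.2]{Kato}, the eigenvalues of $T(U)$ numbered $2n-1$ and $2n$ agree, up to $o(s^2)$, with those of
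\[
s^2\Big(\sum_j\Omega_{jj}X_j^2-\sum_{j,l}(B^*A^+B)_{jl}X_jX_l\Big)
=s^2\sum_{j,l}W_{jl}X_jX_l
=s^2\begin{bmatrix}W[\xi]&0\\0&W[\cc\xi]\end{bmatrix}.
\]
So (3) forces $W[\xi]\ge0$.
\end{proof}

\begin{remark}
Let $d=2$ and suppose that $W\not\ge0$ at a minimum. Since $\tr W\ge0$, we have $i_+(W)=1$, and Lemma~\ref{lem:bound} gives $\max\lambda_{n-1}\le\lambda_n(\ao)$. Thus in dimension two the test is also necessary whenever $\max\lambda_{n-1}>\min\lambda_n$.
\end{remark}

\section{Real symmetric case: Proof of Theorem~\ref{thm:local}}\label{sec:real}

Simple eigenvalues are treated in Section~\ref{sec:simple} by means of the form $S$. Multiple eigenvalues are treated in Section~\ref{sec:multiple} by counting zeros of the characteristic polynomial.

\subsection{Simple eigenvalues: Proof of Theorem~\ref{thm:local}, case (2)}\label{sec:simple}
It was shown in \cite{BCCM}, using complex conjugation, that $W$ is real at corner points and singular elsewhere. We need more precise information about the null vector.

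\begin{lemma}\label{lem:null}
Let $\ao$ be an admissible critical point for a real family.
\begin{enumerate}
\item If $\ao$ is a corner point, then $W$ is real.
\item Otherwise $\cc{\hat f}=L(\cc f,\xi)$ for some $\xi\ne0$ with $W\xi=0$. For $c\in\CC$, the vector $\hat f+c\cc{\hat f}$ lies in the range of some $\iota(\alpha)$ if and only if $c\xi\in\RR^d$.
\item If, in case \textup{(2)}, $\ao$ is a strict local minimum, then $\CC\xi\cap\RR^d=\{0\}$.
\end{enumerate}
\end{lemma}

\begin{proof}
At a corner point $A$ is real and $f$ may be chosen real. Then $B$ is purely imaginary by \eqref{eq:BO}, which gives (1).

The equation $\cc{\hat f}=L(\cc f,\xi)$ is solved by $i\xi_j=\big(\cc{z_j^\circ}^{\,2}-1\big)\cc{y_j}/y_j$, and $\xi\ne0$ unless $\ao$ is a corner point. Since $S$ is real, $\cc{\hat f}\in\Null S$, so $W\xi=0$. A vector $(g,w)$ lies in the range of some $\iota(\alpha)$ exactly when $|w_j|=|b_j^*g|$ for all $j$. For $\hat f+c\cc{\hat f}$ we compute
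\[
\big|z_j^\circ y_j+c\,\cc{z_j^\circ y_j}\big|^2-\big|y_j+c\,\cc{y_j}\big|^2=-2|y_j|^2\Im(c\xi_j),
\]
and (2) follows.

Suppose that $c\xi$ is real for some $c\ne0$. For small real $s$, the formula
\[
e^{i\alpha_j(s)}=\frac{z_j^\circ y_j+sc\,\cc{z_j^\circ y_j}}{y_j+sc\,\cc{y_j}}
\]
then defines a continuous curve through $\ao$ with $\iota(\alpha(s))(f+sc\cc f)=\hat f+sc\cc{\hat f}\in\Null S$. Hence $T(\alpha(s))$ is singular. As $\lambda_n(\ao)=0$ is simple, this means that $\lambda_n(\alpha(s))=0$. Some $z_j^\circ$ is non-real, so $\alpha(s)\ne\ao$ for $s\ne0$, and the minimum is not strict.
\end{proof}

The next lemma and Theorem~\ref{thm:twist} prove case (2) of Theorem~\ref{thm:local}.

\begin{lemma}\label{lem:three}
Consider a real family with $d\le3$. If $\ao$ is a strict local minimum of $\lambda_n$ and $\lambda_n(\ao)$ is simple, then $\ao$ is admissible and $W\ge0$.
\end{lemma}

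\begin{proof}
If $x_j=y_j=0$, then $T(\alpha)f$ does not depend on $\alpha_j$, and the minimum is not strict. So $\ao$ is admissible. At a corner point $W=\Re W\ge0$. Otherwise take $\xi$ from Lemma~\ref{lem:null}, and let $v\in\CC^d\setminus\CC\xi$. The complex span of $v$ and $\xi$ has real dimension $4$. Since $4+d>2d$, it contains a non-zero real vector $\eta=cv+c'\xi$. By Lemma~\ref{lem:null}(3) we have $c\ne0$, and $|c|^2W[v]=W[\eta]\ge0$.
\end{proof}

\subsection{Multiple eigenvalues: Proof of Theorem~\ref{thm:local}, case (1)}\label{sec:multiple}
By a coordinate circle we mean a circle in $\TT^d$ along which only one $\alpha_j$ varies.

\begin{lemma}\label{lem:components}
For any rank-one family and any $E\in\RR$, the set $G_E=\{\alpha:\lambda_n(\alpha)<E\}$ has connected, possibly empty, intersection with each coordinate circle. If $d=2$, then $G_E$ has at most two components.
\end{lemma}

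\begin{proof}
Suppose that the intersection of $G_E$ with an embedded circle has at least $l\ge2$ components. Then $\lambda_n$ takes each value $E'$ slightly below $E$ at least $2l$ times on that circle. For all but finitely many $E'$, the function $\det(T(\alpha)-E')$ does not vanish identically there. Because $a_jb_j^*$ has rank one, this function is a Laurent polynomial in which each $z_j$ occurs only with exponents $-1,0,1$. On a coordinate circle it therefore has at most two zeros, which proves the first claim.

If $d=2$ and $G_E$ has three components, choose a point in each, with distinct first coordinates and distinct second coordinates. These points lie on the graph $z_2=\mu(z_1)$ of a M\"obius map $\mu$, which necessarily preserves the unit circle. On this graph the determinant is a rational function of $z_1$ of degree at most four. It cannot have six zeros.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:local}, case (1)]
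Suppose that $\lambda_n(\beta)<\lambda_n(\ao)$ for some $\beta$. For every small closed ball $K$ centered at $\ao$,
\begin{equation}\label{eq:ball}
\lambda_n(\beta)<\min_K\lambda_n<\min_{\partial K}\lambda_n .
\end{equation}
If $E$ lies strictly between the last two numbers, then $G_E$ has a component inside $K$ and another one containing $\beta$. For $d=1$ this contradicts Lemma~\ref{lem:components}. Let $d=2$. If $\ao$ is not a corner point, we may take $K$ disjoint from $-K$. Since $\lambda_n$ is even, $\beta\notin-K$ and there is a third component inside $-K$, again a contradiction.

Now let $\ao$ be a corner point, so that $\alpha\mapsto-\alpha$ is the reflection of $K$ in its center. After a small real perturbation of $T_0$, the inequalities \eqref{eq:ball} still hold, $T(\ao)$ has simple spectrum, and none of its eigenvectors is orthogonal to any $b_j$. If the minimum over $K$ is still attained at $\ao$, then $W=\Re W\ge0$ there, and Theorem~\ref{thm:twist} contradicts \eqref{eq:ball}.

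Otherwise choose $E$ as above with $E<\lambda_n(\ao)$. By Lemma~\ref{lem:components}, $G_E\cap K$ is connected. Being symmetric about $\ao$, it contains two symmetric points of the horizontal diameter of $K$. On their coordinate circle these points are separated by $\ao$ and by $\partial K$, both of which are disjoint from $G_E$. This contradicts the first claim of Lemma~\ref{lem:components}.
\end{proof}

\section{Edges of the spectrum: Proofs of Theorems~\ref{thm:chern} and~\ref{thm:gap}}\label{sec:edges}

We relate $W$ to the Chern classes of the Bloch bundle in Section~\ref{sec:chern}. In Section~\ref{sec:generic} we reduce Theorem~\ref{thm:gap} to the situation considered there.

\subsection{Chern classes of the Bloch bundle}\label{sec:chern}
We use the following case of the Thom--Porteous formula \cite{Por}. Let $\mathcal F$ be a complex vector bundle of rank $p$ over a closed oriented manifold $Y$ of dimension $2r$. Let $\Phi\colon\mathcal F\to Y\times\CC^{p+r-1}$ be a smooth bundle map that is injective outside a finite set. Suppose that at each point $y$ of this set $\Null\Phi(y)$ is a line. Suppose also that, for a local section $\varphi$ spanning this line at $y$, the derivative of $\Phi\varphi$ induces a real isomorphism
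\begin{equation}\label{eq:intrinsic}
T_yY\longrightarrow\Coker\Phi(y)\cong\CC^r.
\end{equation}
Then the sum of the orientation signs of these isomorphisms is $\langle c(\mathcal F)^{-1},[Y]\rangle$, where $c$ is the total Chern class.

Let $\ao$ be an admissible global minimum of $\lambda_n$ at an edge of the spectrum, normalized by \eqref{eq:normal}. Let $\cE$ be the Bloch bundle of the first $n-1$ bands. Then $T(\alpha)$ is negative definite on $\cE_\alpha$ and non-negative on $\cE_\alpha^\perp$, and $c(\cE^\perp)^{-1}=c(\cE)$. Denote by $\Pi_\pm$ the positive and negative spectral projections of $S$, and define
\[
\Phi(\alpha)=\Pi_+\iota(\alpha)\colon\ \cE_\alpha^\perp\longrightarrow\Ran\Pi_+ .
\]
By \eqref{eq:inertia}, the ranks are as in the Thom--Porteous formula with $p=N-n+1$ and $r=i_+(W)$. Near $\ao$, let $\varphi(\alpha)\in\cE_\alpha^\perp$ be the $n$-th eigenvector, normalized by $\langle f,\varphi(\alpha)\rangle=1$.

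\begin{lemma}\label{lem:Phi}
In this setting the following hold.
\begin{enumerate}
\item $\cE$ embeds in the trivial bundle of rank $n-1+i_-(W)$.
\item For $g\in\cE_\alpha^\perp$, we have $\Phi(\alpha)g=0$ if and only if $\iota(\alpha)g\in\Null S$.
\item If $\Null W\cap\RR^d=\{0\}$, then the map $\RR^d\to\Coker\Phi(\ao)$ induced by the derivative of $\Phi\varphi$ is injective.
\end{enumerate}
\end{lemma}

\begin{proof}
For non-zero $g\in\cE_\alpha$ we have $S[\iota(\alpha)g]<0$, and so $\Pi_-\iota(\alpha)g\ne0$. With \eqref{eq:inertia}, this proves (1). Part (2) follows from $S[\iota(\alpha)g]=T(\alpha)[g]\ge0$ and the observation that
\begin{equation}\label{eq:obs}
\Pi_+v=0\quad\text{and}\quad S[v]\ge0\qquad\Longrightarrow\qquad v\in\Null S.
\end{equation}

The derivative of $\varphi$ at $\ao$ in the direction $\eta\in\RR^d$ is $-A^+B\eta$. Hence the derivative of $\iota(\alpha)\varphi(\alpha)$ is $L(-A^+B\eta,\eta)$. If $\eta$ is in the kernel of the map in (3), there is $g\in\cE_{\ao}^\perp$ such that $v=L(g-A^+B\eta,\eta)$ satisfies $\Pi_+v=0$. By \eqref{eq:SL}, $S[v]=A[g]+W[\eta]\ge0$. So $v\in\Null S$ by \eqref{eq:obs}. Lemma~\ref{lem:S} gives $W\eta=0$, and therefore $\eta=0$.
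\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:chern}]
If $W\ge0$, then $\cE$ is trivial by Lemma~\ref{lem:Phi}(1). Otherwise $\tr W\ge0$ forces $\In(W)=(1,1,0)$, and so $\Null S=\CC\hat f$. Since all $y_j$ are non-zero, $\hat f$ lies in the range of $\iota(\alpha)$ only for $\alpha=\ao$. By Lemma~\ref{lem:Phi}, $\Phi$ degenerates only at $\ao$, its kernel there is a line, and \eqref{eq:intrinsic} is an isomorphism. The Thom--Porteous formula with $r=1$ gives $c_1(\cE)=\pm1$.
\end{proof}

\begin{lemma}\label{lem:four}
Consider a real family with $d\le4$, and let $\ao$ be an admissible global minimum of $\lambda_n$ at an edge of the spectrum. If $\ao$ is a corner point or $\Re W>0$, then $W\ge0$.
\end{lemma}

\begin{proof}
By Lemmas~\ref{lem:null}(1) and~\ref{lem:three}, we may assume that $d=4$, that $\ao$ is not a corner point, and that $\Re W>0$. Suppose that $i_-(W)\ge1$. A complex subspace on which $W\le0$ meets $\RR^4$ trivially, so $i_-(W)+i_0(W)\le2$. Lemma~\ref{lem:null}(2) then gives $\In(W)=(2,1,1)$, and $\hat f,\cc{\hat f}$ form a basis of $\Null S$.

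By Lemma~\ref{lem:null}(2) and (3), the only vectors of $\Null S$ in the range of some $\iota(\alpha)$ are the multiples of $\hat f$ and of $\cc{\hat f}$. So $\Phi$ degenerates exactly at the two points $\pm\ao$, with one-dimensional kernels. At $\ao$ the map \eqref{eq:intrinsic} is an isomorphism, by Lemma~\ref{lem:Phi}(3).

Since $S$ is real, $\Phi(-\alpha)\cc g=\cc{\Phi(\alpha)g}$. The map \eqref{eq:intrinsic} at $-\ao$ is thus obtained from the one at $\ao$ by composing with $\eta\mapsto-\eta$ on $\RR^4$ and with an antilinear isomorphism between the cokernels. The cokernels have complex dimension two, so both of these maps preserve orientation. The two signs therefore agree, and
\begin{equation}\label{eq:c2}
\langle c_2(\cE),[\TT^4]\rangle=\pm2 .
\end{equation}

On the other hand, Lemma~\ref{lem:Phi}(1) provides a line bundle $\mathcal L$ such that $\cE\oplus\mathcal L$ is trivial. Hence $c(\cE)=(1+c_1(\mathcal L))^{-1}$, and $c_2(\cE)=c_1(\cE)^2$. The map $\alpha\mapsto-\alpha$ pulls $\cE$ back to $\cc\cE$ and acts as the identity on the torsion-free group $H^2(\TT^4;\ZZ)$. It follows that $c_1(\cE)=-c_1(\cE)=0$. So $c_2(\cE)=0$, which contradicts \eqref{eq:c2}.
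\end{proof}

\subsection{Proof of Theorem~\ref{thm:gap}}\label{sec:generic}
We will move a band edge to the energy $E$ by a constant perturbation of rank one. The following lemma ensures that the new edge satisfies the hypotheses of Section~\ref{sec:chern}.

\begin{lemma}\label{lem:generic}
Let $\mathbb F$ be $\RR$ or $\CC$, and fix linearly independent vectors $a_1,b_1,\dots,a_d,b_d\in\mathbb F^N$. Let $\mathcal P$ be the open set of pairs $(T_0,\psi)$, with $T_0$ Hermitian over $\mathbb F$ and $\psi\in\mathbb F^N$, for which $T(\alpha)$ is invertible for all $\alpha$. For almost every pair in $\mathcal P$, each critical point $\alpha$ of
\[
\phi(\alpha)=\langle\psi,T(\alpha)^{-1}\psi\rangle
\]
has the following two properties.
\begin{enumerate}
\item The vector $g=T(\alpha)^{-1}\psi$ satisfies $(a_j^*g,b_j^*g)\ne(0,0)$ for all $j$.
\item Either $\alpha$ is a non-degenerate critical point, or $\mathbb F=\RR$ and $\alpha$ is a corner point.
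\end{enumerate}
\end{lemma}

\begin{proof}
Define $\Psi\colon\mathcal P\times\TT^d\to(\CC^2)^d$ by $\Psi_j=(a_j^*g,z_jb_j^*g)$, and let
\[
Z=\{(x,w)\in\CC^2\setminus\{0\}:\Im(\cc xw)=0\},
\]
a regular real hypersurface. Since $\partial_j\phi=2\Im(\cc{a_j^*g}\,z_jb_j^*g)$, the point $\alpha$ is critical exactly when $\Psi$ lies in one of the manifolds $Z_1\times\dots\times Z_d$, where each $Z_j$ is $Z$ or $\{0\}$.

Let $\mathcal O$ be all of $\mathcal P\times\TT^d$ if $\mathbb F=\CC$, and the open subset where $\Im g\ne0$ if $\mathbb F=\RR$. A variation of the parameters changes $g$ by $T(\alpha)^{-1}(\dot\psi-\dot T_0g)$. On $\mathcal O$ this can be any vector of $\CC^N$. Indeed, in the real case $\dot T_0\Im g$ and $\dot\psi$ can be prescribed independently. By linear independence, $\Psi$ is a submersion on $\mathcal O$.

By the parametric transversality theorem \cite[Section~2.3]{GP}, for almost every $(T_0,\psi)$ the restriction of $\Psi$ to the corresponding slice of $\mathcal O$ is transverse to all the manifolds above. Those with a factor $\{0\}$ have codimension at least $d+3$, so they are avoided. Transversality to $Z^d$ says that the differential of $\nabla\phi$ is invertible. This settles the critical points in $\mathcal O$.

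It remains to consider $\mathbb F=\RR$ and real $g$. The imaginary part of $T(\alpha)g=\psi$ reads
\[
\sum_j\sin\alpha_j\,\big((b_j^*g)a_j-(a_j^*g)b_j\big)=0 .
\]
For each $j$, therefore, $\sin\alpha_j=0$ or $a_j^*g=b_j^*g=0$. Replacing $\alpha_j$ by $0$ in the latter case, we obtain a corner point $\beta$ with $g=T(\beta)^{-1}\psi$. For almost every $(T_0,\psi)$ we have $b_j^*T(\beta)^{-1}\psi\ne0$ for all $j$ and all corner points $\beta$. Then (1) holds and $\alpha$ is itself a corner point.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:gap}]
Take $E=0$, fix $U\in\mathrm U(k)^d$, and let $m=i_-(T(\alpha))$, which does not depend on $\alpha$. It suffices to prove that
\begin{equation}\label{eq:claim}
i_-\big(T(U)\big)\le km
\end{equation}
for every rank-one family satisfying the hypotheses. Indeed, for small $\epsilon>0$ the families $T-\epsilon$ and $-T-\epsilon$ satisfy them too, since $c_1(\cE^\perp)=-c_1(\cE)$. So $T(U)$ has at most $km$ eigenvalues below $\epsilon$ and at most $k(N-m)$ above $-\epsilon$, and none can lie in $(-\epsilon,\epsilon)$.

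Replace $T$ by $T\oplus I_{2d}$, which changes neither side of \eqref{eq:claim}. A sufficiently small perturbation of the family preserves $m$ and the isomorphism class of $\cE$, and it cannot decrease $i_-(T(U))$. We may thus assume that the vectors $a_j,b_j$ are linearly independent. Since $T(0)$ has a positive eigenvalue, we can choose $\psi$ with $\phi(0)>0$. After a further perturbation, the conclusions of Lemma~\ref{lem:generic} hold as well. In the real case all these choices are made real.

Let $\mu>0$ be the maximum of $\phi$, attained at $\ao$, and set $T'(\alpha)=T(\alpha)-\mu^{-1}\psi\psi^*$. The identity
\begin{equation}\label{eq:det}
\det\big(T(\alpha)-s\psi\psi^*\big)=\big(1-s\phi(\alpha)\big)\det T(\alpha)
\end{equation}
shows that no eigenvalue reaches $0$ for $0\le s<\mu^{-1}$. The eigenvalues are non-increasing in $s$. Hence, for every $\alpha$, the first $m$ eigenvalues of $T'(\alpha)$ are negative and the others are non-negative. By homotopy, the Bloch bundle of the first $m$ bands of $T'$ is isomorphic to $\cE$.

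The null space of $T'(\ao)$ is spanned by $T(\ao)^{-1}\psi$. So $\ao$ is an admissible global minimum of $\lambda_{m+1}(T'(\cdot))$ at an edge of the spectrum. By \eqref{eq:det}, near $\ao$ this eigenvalue equals $\mu-\phi$ times a smooth non-vanishing function. Thus the minimum is non-degenerate, or else the family is real and $\ao$ is a corner point. By Lemma~\ref{lem:four} or Theorem~\ref{thm:chern}, the matrix $W$ of $T'$ at $\ao$ is non-negative. Finally $T(U)\ge T'(U)$, and Lemma~\ref{lem:bound} yields $i_-(T(U))\le i_-(T'(U))\le km$.
\end{proof}

\section{Counterexamples: Proof of Theorem~\ref{thm:table}}\label{sec:examples}

We begin with a planar lattice that disproves the conjecture. The other examples are given as rank-one families, and Section~\ref{sec:tools} explains how to turn them into graphs.

\subsection{A magnetic square-octagon lattice}\label{sec:ex2}
Let $F$ be a $4$-cycle with weight $t=1+2i$ on each oriented edge, and join opposite vertices by crossing edges of weight $2$:
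\[
T(\alpha)=\begin{bmatrix}
0&t&2z_1&\cc t\\
\cc t&0&t&2z_2\\
2\cc{z_1}&\cc t&0&t\\
t&2\cc{z_2}&\cc t&0
\end{bmatrix}.
\]
The vectors $(1,\zeta,\zeta^2,\zeta^3)^T$ with $\zeta=1,i,-1,-i$ are eigenvectors of $T(0)$, with eigenvalues $4,-6,0,2$ respectively. Expanding the determinant gives
\[
\det\big(E-T(\alpha)\big)=E^4-28E^2+80+24E(\cos\alpha_1+\cos\alpha_2)-80\cos\alpha_1\cos\alpha_2 .
\]
At $E=4$ this equals $-16(s_1+s_2+5s_1s_2)$, where $s_j=1-\cos\alpha_j$, and so it is negative for $\alpha\ne0$. Since $\lambda_3(0)=2$, continuity gives $\lambda_3<4$ everywhere, and then $\lambda_4(\alpha)>4$ for $\alpha\ne0$. Thus $\ao=0$ is an admissible strict global minimum of $\lambda_4$ at an edge of the spectrum.

Here $f=\frac12(1,1,1,1)^T$, $\Omega=-\frac12I$ and $B\xi=i(\xi_1,\xi_2,-\xi_1,-\xi_2)^T$. Hence $(1,i)^T$ and $(1,-i)^T$ are eigenvectors of $W$, with eigenvalues $-\frac12+\frac2{10}=-\frac3{10}$ and $-\frac12+\frac22=\frac12$. That is,
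\[
W=\frac1{10}\begin{bmatrix}1&4i\\-4i&1\end{bmatrix},
\]
which is indefinite. By Theorem~\ref{thm:chern}, the gap below the energy $4$ has Chern number $\pm1$.

\subsection{Two constructions}\label{sec:tools}
The first lemma shows that at a fixed energy nothing is lost by working with rank-one families.

\begin{lemma}\label{lem:realize}
For every rank-one family $T$ there is an operator on a graph with one crossing edge per generator, real if $T$ is real, whose transform $\widehat T$ has the following properties.
\begin{enumerate}
\item For all $n\le N$ and all $\alpha$, the numbers $\lambda_n(\widehat T(\alpha))$ and $\lambda_n(T(\alpha))$ are both positive, both negative or both zero.
\item An admissible critical point of $\lambda_n(T(\cdot))$ with value $0$ is also one of $\lambda_n(\widehat T(\cdot))$. The Hessians there differ by a positive factor, and $\widehat W\ge0$ if and only if $W\ge0$.
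\end{enumerate}
\end{lemma}

\begin{proof}
After conjugation by a generic real orthogonal matrix, no entry of any $a_j$ or $b_j$ vanishes. On $\CC^N\oplus\CC^d\oplus\CC^d$ define
\begin{align*}
\widehat T(\alpha)[(g,w,w')]={}&T_0[g]-\sum_j\big(|a_j^*g|^2+|b_j^*g|^2\big)\\
&+3\sum_j\big(|a_j^*g-w_j|^2+|w_j+z_jw_j'|^2+|b_j^*g-w_j'|^2\big).
\end{align*}
The variable $z_j$ occurs only in the entries joining $w_j$ to $w_j'$. Each of the $2d$ new vertices is adjacent to all $N$ old ones, so the periodic graph is connected and satisfies Definition~\ref{def:crossing}.

The form is positive definite in $(w,w')$. For fixed $g$, its minimum is $T(\alpha)[g]$, attained at
\begin{equation}\label{eq:minimizer}
3w_j=2a_j^*g-z_jb_j^*g,\qquad 3z_jw_j'=2z_jb_j^*g-a_j^*g .
\end{equation}
The same computation applies with $U_j$ in place of $z_j$. So $T(U)$ is the Schur complement of a positive definite block of $\widehat T(U)$, and
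\[
\In\widehat T(U)=\In T(U)+(2dk,0,0).
\]
This proves (1). The ratio of $\det\widehat T(\alpha)$ to $\det T(\alpha)$ is the determinant of that block. Hence near a simple zero the two $n$-th eigenvalues differ by a smooth positive factor. By \eqref{eq:minimizer}, the null vector of $\widehat T(\ao)$ has $(w_j,w_j')\ne0$ whenever $(x_j,y_j)\ne0$. The last claim follows from the inertia identity and Theorem~\ref{thm:twist}.
\end{proof}

Next, let $R(\alpha)$ be the $d\times N$ matrix with rows $a_j^*+z_jb_j^*$, let $P$ be an orthogonal projection, and consider the rank-one family
\begin{equation}\label{eq:squares}
T_\delta(\alpha)=R(\alpha)^*R(\alpha)-\delta P .
\end{equation}

\begin{lemma}\label{lem:squares}
Suppose that $R(\ao)f=0$ and $Pf=0$, and that $D=\diag(iz_j^\circ b_j^*f)$ is invertible. Suppose also that, for all $\delta$ in an open interval $\mathcal I\subset(0,\infty)$, the function $\lambda_n(T_\delta(\cdot))$ attains the minimum value $0$ at $\ao$ and is simple there. Then for $\delta\in\mathcal I$ the minimum is admissible and
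\[
i_-(W)=\rk P-n+1 .
\]
It is non-degenerate if $D^{-1}R(\ao)\Null P$ contains no non-zero real vector.
\end{lemma}

\begin{proof}
Admissibility is clear, and we may take $\|f\|=1$. Write $R=R(\ao)$. Then $B=R^*D$ and $\Omega=D^*D$, so the form \eqref{eq:SL} equals
\begin{equation}\label{eq:squareform}
\|Rg+D\xi\|^2-\delta\|Pg\|^2 .
\end{equation}
As $D$ is invertible, its negative index is $\rk P$. The first claim follows from \eqref{eq:inertia}.

For $\eta\in\RR^d$, the function $\delta\mapsto W[\eta]$ is non-negative on $\mathcal I$. Its derivative is $-\|Pg\|^2$, where $g=-A^+B\eta$. At a zero of this function we therefore have $Pg=0$. Since $W[\eta]$ is the value of \eqref{eq:squareform} at $(g,\eta)$, it follows that $\eta=-D^{-1}Rg$. Under the last hypothesis this forces $\eta=0$.
\end{proof}

\subsection{Real operators in dimensions three and four}\label{sec:ex3}
Let $\nu_1,\nu_2,\nu_3\in\RR^2$ be unit vectors with sum zero, and let $J$ be the rotation by $\pi/2$. Then $\sum_j\nu_j\nu_j^T=\frac32I$, and
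\begin{equation}\label{eq:frame}
\Big\|\sum_j\tau_j\nu_j\Big\|^2=\frac32\sum_j\tau_j^2\qquad\text{for real }\tau_j\text{ with }\sum_j\tau_j=0 .
\end{equation}
Write $g=(g_1,g_2,\tilde g)\in\CC\oplus\CC\oplus\CC^2$, and let $P$ be the projection onto the last summand. With $p_j=\cos(\alpha_j/2)$ and $q_j=\sin(\alpha_j/2)$, define
\[
(R(\alpha)g)_j=e^{i\alpha_j/2}\Big(p_j\big(g_1+\nu_j^T\tilde g\big)+iq_j\big(g_2+2\nu_j^TJ\tilde g\big)\Big),\qquad j=1,2,3 .
\]
Since $2e^{i\alpha_j/2}p_j=z_j+1$ and $2ie^{i\alpha_j/2}q_j=z_j-1$, formula \eqref{eq:squares} defines a real rank-one family.

Away from the diagonal $\alpha_1=\alpha_2=\alpha_3$, the vectors $p,q\in\RR^3$ are linearly independent. Let $\omega\in\RR^3$ be a unit vector orthogonal to both. The form $T_\delta(\alpha)[g]$ is positive definite in $(g_1,g_2)$, and minimizing over these variables leaves
\[
\Big|\sum_j\omega_j\big(p_j\nu_j^T+2iq_j\nu_j^TJ\big)\tilde g\Big|^2-\delta\|\tilde g\|^2 .
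\]
By \eqref{eq:frame}, the eigenvalues of this form are $-\delta$ and $\kappa(\alpha)-\delta$, where
\[
\kappa(\alpha)=\frac32\sum_j\omega_j^2\big(p_j^2+4q_j^2\big)\ge\frac32 .
\]
Thus, for $\delta>0$ and off the diagonal, $\lambda_2(\alpha)$ has the sign of $\kappa(\alpha)-\delta$.

At $\ao=(\frac\pi2,\frac\pi2,\frac\pi2)$ we have
\[
\|R(\ao)g\|^2=\tfrac32|g_1+ig_2|^2+\tfrac34\|(I+2iJ)\tilde g\|^2 .
\]
The eigenvalues of $T_\delta(\ao)$ are therefore $\frac34-\delta$, $0$, $3$ and $\frac{27}4-\delta$. For $\frac34<\delta<\frac{27}4$, zero is the second eigenvalue and is simple. Its eigenvector is $f=(1,i,0,0)^T$, up to normalization, and $D_{jj}=-e^{i\pi/4}/\sqrt2\ne0$. We draw three conclusions.

\smallskip\noindent
\emph{A global minimum with $d=3$ that fails the test.} For $\frac34<\delta<\frac32$ we have $\lambda_2>0$ off the diagonal, and so $\lambda_2\ge0$ everywhere. Hence $\ao$ is a global minimum, and $i_-(W)=1$ by Lemma~\ref{lem:squares}.

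\smallskip\noindent
\emph{A local minimum with $d=3$ that is not global.} Take $\delta=3$. We have $\kappa(\alpha)\to\frac{15}4$ as $\alpha\to\ao$, so $\ao$ is an admissible local minimum. But $\kappa(\alpha)\to\frac32$ as $\alpha\to0$, so $\lambda_2$ takes negative values. Strictness is therefore needed in Theorem~\ref{thm:local}(2).

\smallskip\noindent
\emph{A non-degenerate global minimum with $d=4$ that fails the test.} Let $\frac34<\delta<\frac32$, append the row $(R(\alpha)g)_4=g_2-z_4g_1$, and put $\ao_4=\frac\pi2$. This adds a non-negative matrix to $T_\delta(\alpha)$, so still $\lambda_2\ge0$. At $\ao$ it adds $|g_1+ig_2|^2$ to the form, which only changes the eigenvalue $3$ to $5$. Moreover $D_{44}=1$, the space $\Null P$ is spanned by $f$ and $\cc f$, and
\[
D^{-1}R(\ao)\cc f=-2(1,1,1,i)^T .
\]
No non-zero multiple of this vector is real. By Lemma~\ref{lem:squares}, the minimum is non-degenerate and $i_-(W)=1$.

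\subsection{The bottom of the spectrum}\label{sec:exground}
We use \eqref{eq:squares} with $P=\eb_N\eb_N^T$ and with rows $(R(\alpha)g)_j=\ell_j(g)-z_j\ell_j'(g)$, where $\ell_j,\ell_j'$ are linear forms.

In the \emph{complex example}, $d=3$, $N=2$, $f=(1,0)^T$, $z^\circ=(1,1,1)$, and the pairs $(\ell_j,\ell_j')$ are
\[
(g_1+g_2,\ g_1),\qquad(g_1-g_2,\ g_1),\qquad(g_1+ig_2,\ g_1).
\]
In the \emph{real example}, $d=5$, $N=3$, $f=(1,i,0)^T$, $z^\circ=(i,i,1,1,1)$, and the pairs are
\[
(g_2,\ g_1),\quad(g_1+g_2,\ g_1-g_2),\quad(g_1+g_3,\ g_1),\quad(g_1-g_3,\ g_1),\quad(g_2+g_3,\ g_2).
\]
For larger $d$ we append copies of the pair $(g_1,g_1)$, with $z_j^\circ=1$. In all cases $\Null R(\ao)=\CC f$ and $D$ is invertible.

For a unit vector $g$, put $X=gg^*$ in the complex example and $X=\Re(gg^*)$ in the real one. Then $\tr X=1$ and $\det X=0$. The quantities $Q_j=|\ell_j(g)|^2-|\ell_j'(g)|^2$ are linear functions of $X$. In the complex example they are
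\[
X_{22}\pm2\Re X_{21},\qquad X_{22}-2\Im X_{21},
\]
and in the real example they are
\[
X_{22}-X_{11},\qquad 4X_{12},\qquad X_{33}\pm2X_{13},\qquad X_{33}+2X_{23}.
\]
Together with the trace, they form coordinates on the Hermitian $2\times2$ matrices and on the real symmetric $3\times3$ matrices, respectively. They vanish at $X^\circ=\diag(1,0)$ and at $X^\circ=\diag(\frac12,\frac12,0)$, respectively. Since $\big||\ell_j(g)|-|\ell_j'(g)|\big|\le|(R(\alpha)g)_j|$, we obtain
\[
\|X-X^\circ\|\le C\,\|R(\alpha)g\|
\]
with $C$ independent of $g$ and $\alpha$.

Expanding the determinant about $X^\circ$ gives $0=\det X=\gamma X_{NN}+O(\|X-X^\circ\|^2)$, with $\gamma=1$ or $\gamma=\frac14$. Hence
\[
\|Pg\|^2=X_{NN}\le C'\,\|R(\alpha)g\|^2
\]
for some constant $C'$. For $0<\delta<1/(2C')$ it follows that $T_\delta(\alpha)\ge\frac12R(\alpha)^*R(\alpha)$ for all $\alpha$. So $\lambda_1$ attains the global minimum value $0$ at $\ao$ and is simple there. Lemma~\ref{lem:squares} gives $i_-(W)=1$.

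The space $D^{-1}R(\ao)\Null P$ is zero in the complex example, and it is spanned by $(-i,1,0,\dots,0)^T$ in the real one. These minima are therefore non-degenerate. By Theorem~\ref{thm:twist}, the real example also shows that Theorem~\ref{thm:gap} fails for real $H$ in every dimension $d\ge5$.

\subsection{A multiple eigenvalue in dimension three}\label{sec:exmult}
With indices taken modulo $3$, let $a_j=\eb_j$, $b_j=\eb_j+\eb_{j+1}$ and
\[
T(\alpha)=\sum_{j=1}^3\big((z_j-1)a_jb_j^T+(\cc{z_j}-1)b_ja_j^T\big).
\]
Then $T(0)=0$, and the linear term $i\sum_j\alpha_j(\eb_j\eb_{j+1}^T-\eb_{j+1}\eb_j^T)$ has eigenvalues $0$ and $\pm|\alpha|$. So $\lambda_3(\alpha)=|\alpha|+O(|\alpha|^2)$ has a strict local minimum at $0$. It is not global, because $T(\pi,\pi,\pi)=-2(I+\mathbf 1\mathbf 1^T)$ is negative definite, where $\mathbf 1=(1,1,1)^T$. By Lemma~\ref{lem:realize}(1), simplicity is needed in Theorem~\ref{thm:local}(2), even at a corner point.

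\subsection{Proof of Theorem~\ref{thm:table}}
We first collect the positive assertions. If $d=1$, then $W=\Re W\ge0$. If $H$ is real and $d=2$, we argue as in \cite{BCCM}: by Lemma~\ref{lem:null}, $W$ is real or singular, and in either case $\Re W\ge0$ implies $W\ge0$. Strict minima for real $H$ and $d\le3$ are covered by Lemma~\ref{lem:three}. Minima of $\lambda_1$ for $d=2$ are covered by Theorem~\ref{thm:chern}, since $\cE$ then has rank zero.

Now let $H$ be real, let $d\le4$, and let the minimum be at an edge of the spectrum. By Theorem~\ref{thm:gap}, no $T(U)$ has an eigenvalue in the gap immediately below $\lambda_n(\ao)$. Since $\mathrm U(k)^d$ is connected, exactly $k(n-1)$ eigenvalues of $T(U)$ lie below $\lambda_n(\ao)$. Theorem~\ref{thm:twist} then gives $W\ge0$.

The negative assertions follow from the examples, which Lemma~\ref{lem:realize} transfers to graphs. Section~\ref{sec:exground} covers all four rows of the table, for arbitrary $H$ when $d\ge3$ and for real $H$ when $d\ge5$. Section~\ref{sec:ex2} covers the first three rows for arbitrary $H$ when $d=2$. Section~\ref{sec:ex3} covers the first row for real $H$ when $d=3$, and the first two rows when $d=4$. \qed

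\end{document}
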